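# Riesz measures of arbitrary virtual quadratic maps, and a linear threshold for hyperbolic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graczyk and Ishi determined which virtual sums of basic quadratic maps on a homogeneous cone have a Riesz measure. We treat arbitrary positive quadratic maps on arbitrary regular cones in $\mathbb R^n$ and, more generally, products of real powers of hyperbolic polynomials. The admissible exponents lie in an explicit convex cone. We prove that they fill this cone up to a boundary layer whose width is linear in $n$, polylogarithmic in the negative exponents, and independent of the degrees and coefficients. For a single hyperbolic polynomial $P$, we prove that $P^{-\alpha}$ is completely monotone for every real $\alpha\ge1000n$. The best previous bound was $4096n^2$, and the linear order is optimal.

## 1. Introduction

### 1.1 Setting

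Throughout, $n\ge3$. Smaller dimensions are covered by adding dummy variables.

Let $P_1,\dots,P_r$ be nonconstant real homogeneous polynomials on $\mathbb R^n$, hyperbolic with respect to a common vector $e$. This means that $P_j(e)>0$ and that $t\mapsto P_j(\xi+te)$ has only real zeros for every real $\xi$. Put $P=\prod_jP_j$, and let $\Lambda$ be the component of $\{P\neq0\}$ containing $e$.

By Gårding's theorem [Ga], $\Lambda$ is an open convex cone, and for $\eta\in\Lambda$ and $\xi\in\mathbb R^n$,
$$
P_j(\eta+t\xi)=P_j(\eta)\prod_l(1+t\lambda_{jl}),\qquad \lambda_{jl}=\lambda_{jl}(\eta,\xi)\in\mathbb R. \tag{1}
$$
Hence, for $a\in\mathbb R^r$, the function $L_a=\prod_jP_j^{-a_j}$ extends holomorphically to the tube $\Lambda+i\mathbb R^n$. Define the *Gindikin set* and the *ridge cone* by
$$
G=\Big\{a:\ L_a(\eta)=\int e^{-\langle y,\eta\rangle}\mu(dy)\text{ on }\Lambda\text{ for some measure }\mu\ge0\Big\},
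$$
$$
K=\Big\{a:\ \sum_ja_j\log\frac{|P_j(\eta+i\xi)|}{P_j(\eta)}\ge0\ \text{ for all }\eta\in\Lambda,\ \xi\in\mathbb R^n\Big\}.
$$

Since $L_a$ is homogeneous, a representing measure is supported in the closed dual cone $\Lambda^\vee$. Membership in $G$ is equivalent to complete monotonicity of $L_a$ on $\Lambda$ [SS, Theorem 2.2]. The set $K$ is a closed convex cone, and it contains $[0,\infty)^r$ by (1).

**Quadratic maps.** Let $\Omega\subset\mathbb R^n$ be a regular open convex cone, with open dual cone $\Omega^*$. Let $q_j:\mathbb R^{m_j}\to\mathbb R^n$ be $\Omega$-positive quadratic maps, so that $q_j(x)\in\overline\Omega\setminus\{0\}$ for $x\ne0$. Write $\langle q_j(x),\eta\rangle=x^{\mathsf T}\phi_j(\eta)x$ with $\phi_j(\eta)$ symmetric.

Following [GI], the *Riesz measure* of the virtual quadratic map $q^s=q_1^{\oplus s_1}\oplus\dots\oplus q_r^{\oplus s_r}$, $s\in\mathbb R^r$, is a positive measure on $\overline\Omega$ whose Laplace transform on $\Omega^*$ is
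$$
\prod_j\big(\pi^{m_j}/\det\phi_j(\eta)\big)^{s_j/2}.
$$
Its exponential family consists of the Wishart laws of $q^s$.

Take $P_j=\det\phi_j$. Then $\Lambda\supset\Omega^*$ is the set where all $\phi_j$ are positive definite, and the Riesz measure exists exactly when $s/2\in G$. Indeed, a Laplace identity on $\Omega^*$ extends along segments to $\Lambda$, because the Laplace transform of a positive measure on a line is singular at each finite endpoint of its interval of convergence (Landau's theorem).

### 1.2 Previous results

Graczyk and Ishi [GI, Theorem 3.9], building on work of Gindikin and Ishi, determine $G$ for the basic quadratic maps of a homogeneous cone. After a triangular change of coordinates, $G$ lies in the closed positive orthant and contains a translate of it. Their method also covers maps that are equivariant under a common transitive group. For other virtual maps, existence of the Riesz measure is a hypothesis in their results. Further special families are treated in [GIM] and [SS].

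For an arbitrary quadratic map on $\mathbb R^m$, pushing forward the classical Riesz measures gives existence for nonnegative integers $s$ and for real $s\ge m-1$.

Scott and Sokal [SS] asked whether every homogeneous polynomial with the half-plane property has a completely monotone negative power. Michałek, Sturmfels, Uhler and Zwiernik [MSUZ] conjectured this for all large powers of any hyperbolic polynomial. Wei [W, Theorem 1.1] recently proved it for
$$\alpha\ge4096n^2 .$$
This is the best degree-independent bound I know. Wei shows that the Riesz density is close to its Gaussian saddle-point approximation, and that the relative error, of order $n^2/\alpha$, is attained by the Lorentz form. A subquadratic threshold therefore calls for a different argument.

### 1.3 New results

Write $\mathbf 1=(1,\dots,1)$.

**Theorem 1.** *If $c_j\ge1000n$ for all $j$, then $c\in G$. In particular, $P^{-\alpha}$ is completely monotone on its hyperbolicity cone for every hyperbolic $P$ in $n$ variables and every real $\alpha\ge1000n$.*

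**Theorem 2.** *We have $G\subset K$. Conversely, let $a\in K$ and $A\ge0$ satisfy $a_j\ge-A$ for all $j$. Then*
$$
a+b\mathbf 1\in G\qquad\text{for every real } b\ge3\cdot10^7\,n\log^3(2+A).
$$

If $\overline\Lambda$ contains no line, the measures constructed in both theorems have continuous densities that are strictly positive on the interior of $\Lambda^\vee$.

**Corollary 3.** *If $a$ is an interior point of $K$, then $ta\in G$ for all sufficiently large real $t$. If $a\notin K$, then $ta\notin G$ for every $t>0$. Thus $K$ is exactly the closed cone generated by $G$.*

**Corollary 4.** *Let $\Omega\subset\mathbb R^n$ be any regular open convex cone, and let $q_1,\dots,q_r$ be any $\Omega$-positive quadratic maps. The Riesz measure and the Wishart laws of $q^s$*

1. *do not exist if $s\notin K$;*
2. *exist if $s_j\ge2000n$ for all $j$;*
3. *exist if $s=a+b\mathbf 1$, where $a\in K$, $A\ge0$, all $a_j\ge-A$, and $b\ge6\cdot10^7n\log^3(2+A)$.*

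Corollary 4 follows by applying the two theorems to $s/2$. It extends the large-scale structure of the Graczyk–Ishi criterion to all virtual quadratic maps, with no group action and no dependence on the sizes $m_j$. The moment formulas of [GI, §2.3] then hold unconditionally in cases 2 and 3.

The main step is Proposition 6. It proves positivity of a saddle-point integral in a range where the integral may be exponentially far from its Gaussian approximation. Sharpness is discussed in Section 6. The constants are not optimized.

## 2. Reduction to a saddle-point integral

This reduction is standard. For one polynomial it is the starting point of [W].

If $\xi\in\overline\Lambda\cap(-\overline\Lambda)$, then $\eta+\mathbb R\xi\subset\Lambda$ for all $\eta\in\Lambda$. By (1), every $P_j$ is then invariant under translation by $\xi$. Passing to the quotient, we may work on $\mathbb R^d$, where $1\le d\le n$, and assume that $\overline\Lambda$ contains no line.

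Fix $c=a+b\mathbf 1$ with $a\in K$ and $b>n$. An unlabelled sum runs over all pairs $(j,l)$ in (1). For fixed $\eta\in\Lambda$, put
$$
\rho(\xi)=\sum\lambda_{jl}^2,\qquad \kappa_k(\xi)=\sum c_j\lambda_{jl}^k,\qquad
\Psi(\xi)=\sum c_j\big[\log(1+i\lambda_{jl})-i\lambda_{jl}\big].
$$

Up to a constant factor, $\kappa_k(\xi)$ is the $k$-th derivative of $\log L_c$ at $\eta$ in direction $\xi$. So $\kappa_k$ is a real homogeneous polynomial of degree $k$. Likewise $\rho$ is a quadratic form. It is positive definite, since $\rho(\xi)=0$ implies $\eta+\mathbb R\xi\subset\Lambda$. When $\rho(\xi)<1$,
$$
\Psi(\xi)=\frac{\kappa_2(\xi)}2-\sum_{k\ge3}\frac{(-i)^k}{k}\kappa_k(\xi). \tag{2}
$$

The condition $a\in K$ says that $\sum a_j\log(1+\lambda_{jl}^2)\ge0$. Rescaling $\xi$ towards $0$ gives $\sum a_j\lambda_{jl}^2\ge0$, so $\log L_a$ is convex. It also follows that
$$
\kappa_2\ge b\rho,\qquad 2\operatorname{Re}\Psi\ge b\sum\log(1+\lambda_{jl}^2)\ge b\log(1+\rho). \tag{3}
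$$

**Lemma 5.** *Suppose that $\int_{\mathbb R^d}e^{-\Psi(\xi)}d\xi>0$ for every $\eta\in\Lambda$. Then $c\in G$, and the representing measure has a continuous density that is positive on the interior of $\Lambda^\vee$.*

*Proof.* Define
$$
R(y)=(2\pi)^{-d}\int_{\mathbb R^d}L_c(\eta+i\xi)\,e^{\langle y,\eta+i\xi\rangle}\,d\xi .
$$
By (3), the integrand is $O((1+|\xi|)^{-b})$, locally uniformly in $\eta$ and $y$. Hence $R$ is continuous, and it is independent of $\eta$ by Cauchy's theorem.

The function $L_c$ is homogeneous of degree $-N$, where $N=\sum_jc_j\deg P_j$. Replacing $\eta$ by $t\eta$ gives
$$
|R(y)|\le C_\eta\,t^{d-N}e^{t\langle y,\eta\rangle}\qquad(t>0).
$$
Letting $t\to\infty$ shows that $R$ vanishes outside $\Lambda^\vee$. Taking $t=1/2$ then shows that $R(y)e^{-\langle y,\eta\rangle}$ is integrable. By Fourier inversion, the Laplace transform of $R$ is $L_c$.

Let $y$ be an interior point of $\Lambda^\vee$, and consider
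$$
\eta\longmapsto\langle y,\eta\rangle+\log L_c(\eta)=\langle y,\eta\rangle+\log L_a(\eta)-b\log P(\eta).
$$
The convex functions $\log L_a$ and $\log L_c$ are bounded below on bounded subsets of $\Lambda$. The displayed function therefore tends to $+\infty$ at $\partial\Lambda$, where $P=0$. It also tends to $+\infty$ as $|\eta|\to\infty$, because $\langle y,\eta\rangle\ge\epsilon|\eta|$ for some $\epsilon>0$ and $\log L_c(\eta)\ge-C-N\log|\eta|$.

It thus has a minimizer $\eta\in\Lambda$. At this point $\langle y,\xi\rangle=\sum c_j\lambda_{jl}$ for all $\xi$, so
$$
R(y)=(2\pi)^{-d}L_c(\eta)e^{\langle y,\eta\rangle}\int e^{-\Psi(\xi)}d\xi>0 .
$$
By continuity, $R\ge0$ everywhere. ∎

## 3. Positivity when the parameter is proportional to the dimension

Let $B=\{\xi\in\mathbb R^d:|\xi|\le1/10\}$, and write $d\omega=(\beta/2\pi)^{d/2}d\xi$.

**Proposition 6.** *For $k\ge3$, let $p_k$ be a real homogeneous polynomial of degree $k$ on $\mathbb R^d$ with $|p_k(\xi)|\le|\xi|^k$. Put*
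$$
h=-\sum_{k\ge3}\frac{(-i)^k}kp_k,\qquad f(z)=\tfrac12\,z\cdot z+h(z).
$$
*If $\beta\ge1000\max(d,3)$, then $I(\beta)=\int_Be^{-\beta f}d\omega$ is real and*
$$
I(\beta)\ge\tfrac12e^{-0.0007\beta}.
$$

We construct an averaging operator on holomorphic functions that contracts Lipschitz constants and almost preserves the complex measure $e^{-\beta f}d\omega$. If this measure had very small total mass, it would almost annihilate every holomorphic function. The test function $e^{\beta h}$ rules this out.

The operator is a complexified step of Hamiltonian Monte Carlo [DKPR]. Representing a complex weight by a random process in complex space is the idea behind Parisi's complex Langevin method [P]. No results from these two papers are used.

*Proof.*

**Step 1: dimension-free estimates.** On $\mathbb C^d$ use the real norm $\|z\|=|\operatorname{Re}z|+|\operatorname{Im}z|$. The bilinear dot product satisfies $|z\cdot w|\le\|z\|\|w\|$.

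Banach's theorem [B] states that a symmetric multilinear form on a real Euclidean space has the same norm as its restriction to the diagonal. So the symmetric $k$-linear form $\tau_k$ of $p_k$ has norm at most $1$.

Write $\nabla p_k(z)/k=V_k(z,\dots,z)$, where $V_k$ is the vector-valued $(k-1)$-linear map determined by $\tau_k$. Expanding each argument into real and imaginary parts gives
$$
|\tau_k(z_1,\dots,z_k)|\le\prod_\nu\|z_\nu\|,\qquad \|V_k(z_1,\dots,z_{k-1})\|\le\prod_\nu\|z_\nu\| .
$$
Thus $h$ is holomorphic for $\|z\|<1$, and $\|\nabla h(z)\|\le\|z\|^2/(1-\|z\|)$. Since $\sum_{k\ge3}(k-1)5^{2-k}=9/16$, we obtain
$$
\|\nabla h(z)\|\le\tfrac1{20},\qquad\|\nabla h(z)-\nabla h(z')\|\le\tfrac9{16}\|z-z'\|\qquad\big(\|z\|,\|z'\|\le\tfrac15\big). \tag{4}
$$

For real $\xi$, only even $k$ contribute to $\operatorname{Re}h$. Hence
$$
\|\nabla h(\xi)\|\le\tfrac1{90},\qquad|\operatorname{Re}h(\xi)|\le\frac{|\xi|^4}{4(1-|\xi|^2)}\le0.00003\qquad(\xi\in B). \tag{5}
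$$

Define the compact convex set
$$
D=B+\{w\in\mathbb C^d:\|w\|\le1/20\}.
$$
If $z=u+iv\in D$, then $|u|+|v|\le0.15$ and $|v|\le0.05$. The real part of the cubic term of $h(z)$ has modulus
$$
\big|\tau_3(u,u,v)-\tfrac13\tau_3(v,v,v)\big|\le|u|^2|v|+\tfrac13|v|^3\le0.000542 .
$$
The remaining terms contribute at most $0.15^4/(4\cdot0.85)<0.00015$. Therefore
$$
\operatorname{Re}h\le0.0007,\qquad\|\nabla h\|\le0.0265\qquad\text{on }D. \tag{6}
$$

**Step 2: a contracting flow.** For $z_0\in D$ and $p\in B$, solve
$$
\ddot z=-\nabla f(z),\qquad z(0)=z_0,\quad\dot z(0)=p .
$$
Equivalently,
$$
z(t)=z_0\cos t+p\sin t-\int_0^t\sin(t-s)\,\nabla h(z(s))\,ds. \tag{7}
$$

Write $z_0=\xi+w$ with $\xi\in B$ and $\|w\|\le1/20$. As long as $t\le\pi/2$ and the solution has stayed in $\{\|z\|\le1/5\}$, (4) gives
$$
\|z(t)-\xi\cos t-p\sin t\|\le\frac{\cos t}{20}+\frac{1-\cos t}{20}=\frac1{20}. \tag{8}
$$
In particular, $\|z(t)\|\le\sqrt2/10+1/20<1/5$. So the solution exists and satisfies (8) on all of $[0,\pi/2]$. It depends holomorphically on the initial data in a complex neighbourhood of $D\times B$.

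Set $S_p(z_0)=z(\pi/2)$. By (8), $S_p(D)\subset D$.

Let $\Delta(t)$ be the distance between two solutions with the same $p$, and let $\Delta_*$ be its maximum on $[0,\pi/2]$. By (4) and (7),
$$
\Delta(t)\le\Delta(0)\cos t+\tfrac9{16}\Delta_*(1-\cos t).
$$
This gives $\Delta_*\le\max(\Delta(0),\frac9{16}\Delta_*)$, and hence $\Delta_*\le\Delta(0)$. Taking $t=\pi/2$ shows that $S_p$ is $\frac9{16}$-Lipschitz on $D$.

Let $\gamma$ be the Gaussian probability measure $e^{-\beta|p|^2/2}d\omega(p)$. For $g$ holomorphic near $D$, define
$$
Tg(z)=\frac1{\gamma(B)}\int_Bg(S_p(z))\,d\gamma(p),\qquad \mathcal I(g)=\int_Bg\,e^{-\beta f}d\omega .
$$
Then $Tg$ is holomorphic near $D$, and $T1=1$. With suprema and Lipschitz constants taken on $D$,
$$
\sup|Tg|\le\sup|g|,\qquad\operatorname{Lip}(Tg)\le\tfrac9{16}\operatorname{Lip}(g). \tag{9}
$$

**Step 3: almost invariance.** We claim that
$$
|\mathcal I(Tg)-\mathcal I(g)|\le\varepsilon\sup|g|,\qquad\varepsilon=0.00053\,\beta\,e^{-0.00236\beta}. \tag{10}
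$$
We may assume $\sup|g|=1$. Put
$$
H(\xi,p)=f(\xi)+\tfrac12\,p\cdot p,\qquad E=\{(\xi,p)\in\mathbb R^{2d}:|\xi|^2+|p|^2\le1/100\},
$$
$$
x=\beta/200\ge5d,\qquad\theta=e^{-x}x^d/d!,\qquad Q=e^{0.00003\beta}.
$$
Since $(x/5)^d/d!\le e^{x/5}$, we have $\theta\le5^de^{-4x/5}\le e^{-0.00239\beta}$.

The chi-square tail formula in dimension $2d$ gives
$$
(\gamma\otimes\gamma)(E^c)=e^{-x}\sum_{k=0}^{d-1}\frac{x^k}{k!}\le\theta\sum_{k\ge1}(d/x)^k\le\theta/4. \tag{11}
$$
In particular, $\gamma(B)\ge0.99$. Also, by (5), $|e^{-\beta H}|\le Qe^{-\beta(|\xi|^2+|p|^2)/2}$ on $B\times B$.

For initial data $(\xi,p)\in E$, we have $\xi\cos t+p\sin t\in B$. By (8), the whole trajectory $z(t;\xi,p)$ lies in $D$. Define
$$
U_t(\xi,p)=g(z(t;\xi,p)),\qquad J(t)=\int_EU_t\,e^{-\beta H}\,d\omega(\xi)\,d\omega(p).
$$
The numbers $\gamma(B)\mathcal I(g)$ and $\gamma(B)\mathcal I(Tg)$ are the same integrals over $B\times B$, at $t=0$ and $t=\pi/2$ respectively. By (11), they differ from $J(0)$ and $J(\pi/2)$ by at most $Q\theta/4$ each.

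Consider the holomorphic vector field $X=(p,-\nabla f(\xi))$. The group property of its flow gives $\partial_tU_t=X\cdot\nabla U_t$. Since $U_t$ is holomorphic in the initial data, these derivatives may be taken along the real coordinates.

We have $\operatorname{div}X=0$ and $X\cdot\nabla H=0$. Hence
$$
\partial_t(U_te^{-\beta H})=\operatorname{div}(U_te^{-\beta H}X)\qquad\text{on }E .
$$
On $\partial E$ the unit normal is $10(\xi,p)$. The normal component of $X$ is therefore $-10\,p\cdot\nabla h(\xi)$, which has modulus at most $1/90$ by (5). Moreover,
$$
(\beta/2\pi)^de^{-x}\operatorname{area}(\partial E)=20\,d\,\theta .
$$
The divergence theorem now gives $|J'(t)|\le\frac29\,d\,Q\theta$. Integrating over $[0,\pi/2]$,
$$
|\mathcal I(Tg)-\mathcal I(g)|\le\frac{(0.5+0.35d)\,Q\theta}{0.99}.
$$
Since $d\le\beta/1000$ and $\beta\ge3000$, this proves (10).

**Step 4: the test function.** Take $g=e^{\beta h}$ and $g_k=T^kg$. Then $\mathcal I(g)=\gamma(B)\ge0.99$. By (6), (9) and the bound $\|z\|\le0.15$ on $D$,
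$$
|g_k(0)|\le e^{0.0007\beta},\qquad\sup|g_k-g_k(0)|\le0.004\,\beta\,e^{0.0007\beta}(9/16)^k .
$$
Apply (10) to each function $g_k-g_k(0)$ and sum the geometric series. For every $k$,
$$
|\mathcal I(g_k)-\mathcal I(g)|\le\tfrac{16}7\cdot0.004\,\beta\,e^{0.0007\beta}\varepsilon\le5\cdot10^{-6}\beta^2e^{-0.00166\beta}<\tfrac13 .
$$
For the last inequality, note that the expression decreases for $\beta\ge3000$ and is below $0.31$ at $\beta=3000$.

On the other hand, $\mathcal I(g_k)-g_k(0)I(\beta)\to0$ as $k\to\infty$. Consequently
$$
e^{0.0007\beta}|I(\beta)|\ge0.99-\tfrac13>\tfrac12 .
$$

**Step 5: the sign.** The integral $I(\beta)$ is real because $f(-\xi)=\overline{f(\xi)}$. For fixed $f$, it is continuous in $\beta$, and by Step 4 it has no zero on $[1000\max(d,3),\infty)$.

By (5), $\operatorname{Re}f\ge|\xi|^2/4$ on $B$. Rescaling $\xi$ by $\beta^{-1/2}$ and using dominated convergence gives $I(\beta)\to1$ as $\beta\to\infty$. Hence $I$ is positive on the whole half-line. ∎

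We also need the following bound, valid for $\beta\ge1000\max(d,3)$:
$$
\int_{\mathbb R^d}(1+|\xi|^2)^{-\beta/20}d\omega=\Big(\frac\beta2\Big)^{d/2}\frac{\Gamma(\beta/20-d/2)}{\Gamma(\beta/20)}\le11^{d/2}. \tag{12}
$$
To see this, use $\beta/20-d/2-1\ge\beta/22$ and the consequence $\Gamma(t+u)\ge(t-1)^u\Gamma(t)$ of log-convexity, valid for $t>1$ and $u\ge0$.

## 4. Proof of Theorem 1

Set $b=\beta=1000n$. Then $c-b\mathbf 1$ has nonnegative entries, so it lies in $K$ and Section 2 applies.

Fix $\eta\in\Lambda$, and choose linear coordinates in which $\kappa_2(\xi)=\beta|\xi|^2$. Since every $c_j\ge\beta$, we have $|\lambda_{jl}|\le|\xi|$. Hence
$$
|\kappa_k(\xi)|\le\kappa_2(\xi)|\xi|^{k-2}=\beta|\xi|^k .
$$
By (2), Proposition 6 applies with $p_k=\kappa_k/\beta$ and gives
$$
\int_Be^{-\Psi}d\omega\ge\tfrac12e^{-0.0007\beta}. \tag{13}
$$

Bernoulli's inequality gives the radial majorant also used in [W]:
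$$
|e^{-\Psi}|=\prod_{j,l}(1+\lambda_{jl}^2)^{-c_j/2}\le\prod_{j,l}\Big(1+\frac{c_j}\beta\lambda_{jl}^2\Big)^{-\beta/2}\le(1+|\xi|^2)^{-\beta/2}.
$$
By (12),
$$
\int_{B^c}|e^{-\Psi}|\,d\omega\le1.01^{-0.45\beta}\,11^{d/2}\le e^{-0.0032\beta}.
$$
This is smaller than the lower bound in (13). The full integral is real because $\Psi(-\xi)=\overline{\Psi(\xi)}$, so it is positive. Lemma 5 completes the proof. ∎

## 5. Exponents of both signs

With negative exponents, cancellation can make $\kappa_2$ much smaller than $\sum|c_j|\lambda_{jl}^2$. The ridge inequality still controls the higher cumulants in terms of $\kappa_2$, with only a logarithmic loss. This principle comes from Michelen and Sahasrabudhe [MS]; see also Eremenko and Fryntov [EF]. We prove the local version that we need.

**Lemma 7.** *Let $M\ge2$ and $\delta=1/(24\log M)$. Let $F$ be holomorphic in the unit disc and real on $(-1,1)$. Suppose that*

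- *$\operatorname{Re}F(x+iy)\le F(x)$ throughout the disc;*
- *$F''(0)=1$, and $|F''(z)|\le4M$ for $|z|\le1/2$.*

*Then $|F^{(k)}(0)|\le(k-1)!\,(4/\delta)^{k-2}$ for all $k\ge3$.*

*Proof.* Note that $\delta<1/8$, and fix $0<t\le\delta$. On the rectangle $|x|\le1/4$, $0\le y\le t$, consider the harmonic function
$$
v(x,y)=\operatorname{Re}F(x+iy)-\operatorname{Re}F(x+i(2t-y))=\int_y^{2t-y}\operatorname{Im}F'(x+is)\,ds .
$$
It is nonnegative on the bottom side and zero on the top side. Since $|\operatorname{Im}F'(x+is)|\le4Ms$, we have $|v|\le8Mt(t-y)$.

The function
$$
W(x,y)=8Mt^2\cos\frac{\pi y}{2t}\cdot\frac{\cosh(\pi x/(2t))}{\cosh(\pi/(8t))}
$$
is harmonic and nonnegative on the rectangle, and zero on the top side. On the vertical sides it is at least $8Mt(t-y)$. By the minimum principle, $v+W\ge0$.

As $v+W$ vanishes on the top side, $-\partial_y(v+W)\ge0$ there. For $|x|\le1/8$, this yields
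$$
\operatorname{Im}F'(x+it)\ge-4\pi Mt\,e^{-\pi/(16t)}\ge-4\pi M^{1-3\pi/2}\,t\ge-t .
$$

Therefore the function $\varphi(z)=F'(z)-F'(0)+z=\sum_{k\ge1}\varphi_kz^k$ has nonnegative imaginary part on the upper half of the disc $|z|\le\delta$. Its coefficients are real, and $\varphi_1=2$.

We finish with the classical argument for typically real functions. From
$$
\varphi_k\delta^k=\frac2\pi\int_0^\pi\operatorname{Im}\varphi(\delta e^{is})\sin ks\,ds
$$
and $|\sin ks|\le k\sin s$, we get $|\varphi_k|\le2k\delta^{1-k}$. For $k\ge3$ we have $F^{(k)}(0)=(k-1)!\,\varphi_{k-1}$ and $2(k-1)\le4^{k-2}$. The lemma follows. ∎

### Proof of Theorem 2

If $a\in G$, the Laplace representation extends holomorphically to the tube. Hence $|L_a(\eta+i\xi)|\le L_a(\eta)$, which says that $a\in K$.

For the converse, put
$$
c=a+b\mathbf 1\in K,\qquad M=2+A,\qquad\delta=\frac1{24\log M},\qquad\beta=\frac{b\delta^2}{16}=\frac b{9216\log^2M}.
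$$
The hypothesis on $b$ gives $b\ge\beta\ge3000\,n\log M\ge1000n$. Fix $\eta\in\Lambda$. By (3), $\kappa_2$ is positive definite, so we may choose coordinates with $\kappa_2(\xi)=\beta|\xi|^2$.

**Cumulants.** Since $c_j\ge-A$, (3) gives
$$
\sum|c_j|\lambda_{jl}^2\le\kappa_2+2A\rho\le M\kappa_2 .
$$
Take $\xi$ with $\rho(\xi)=1$. Then $|\lambda_{jl}|\le1$, and $\eta+x\xi\in\Lambda$ for $-1<x<1$. Consider
$$
F(z)=\frac{\log L_c(\eta+z\xi)}{\kappa_2(\xi)},\qquad F''(z)=\frac1{\kappa_2(\xi)}\sum\frac{c_j\lambda_{jl}^2}{(1+z\lambda_{jl})^2}.
$$
This function satisfies the hypotheses of Lemma 7: the first because $c\in K$, and the second by the preceding bound. Also $|F^{(k)}(0)|=(k-1)!\,|\kappa_k|/\kappa_2$.

By homogeneity, for all $\xi$ and all $k\ge3$,
$$
|\kappa_k(\xi)|\le\kappa_2(\xi)\,\sigma(\xi)^{k-2},\qquad\sigma(\xi):=\frac4\delta\sqrt{\rho(\xi)}=\sqrt{\frac{b\rho(\xi)}\beta}\le|\xi|. \tag{14}
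$$
In particular, $|\kappa_k(\xi)|\le\beta|\xi|^k$. Proposition 6 again gives (13).

**First tail bound.** We show that
$$
\operatorname{Re}\Psi(\xi)\ge0.004\beta\qquad(\xi\notin B). \tag{15}
$$
If $\sigma(\xi)\le1/2$, then $\rho(\xi)<1$, and (2) and (14) give
$$
\operatorname{Re}\Psi\ge\kappa_2\Big(\frac12-\frac14\sum_{k\ge1}4^{-k}\Big)=\frac5{12}\beta|\xi|^2\ge\frac\beta{240}.
$$
If $\sigma(\xi)>1/2$, then $\rho(\xi)>\beta/(4b)$. By (3) and concavity of the logarithm,
$$
\operatorname{Re}\Psi\ge\frac b2\log\Big(1+\frac\beta{4b}\Big)\ge\frac\beta2\log\frac54 .
$$
Both cases imply (15).

**Second tail bound.** For $\xi\ne0$, put $u_{jl}=\log(1+\lambda_{jl}^2)$ and $w=2\operatorname{Re}\Psi=\sum c_ju_{jl}$. By (3), $\sum u_{jl}\le w/b$. With $c_j^+=\max(c_j,0)$, it follows that $\sum c_j^+u_{jl}\le w+Aw/b$.

Since $(e^u-1)/u$ is increasing,
$$
\kappa_2\le\sum c_j^+(e^{u_{jl}}-1)\le\Big(w+\frac{Aw}b\Big)\frac{e^{w/b}-1}{w/b}\le Mb\,(e^{w/b}-1).
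$$
Using concavity once more,
$$
\operatorname{Re}\Psi\ge\frac b2\log\Big(1+\frac{\beta|\xi|^2}{Mb}\Big)\ge\frac\beta2\log\Big(1+\frac{|\xi|^2}M\Big). \tag{16}
$$

**Conclusion.** Average (15) and (16), and apply (12) after rescaling:
$$
\int_{B^c}|e^{-\Psi}|\,d\omega\le e^{-0.002\beta}\int\Big(1+\frac{|\xi|^2}M\Big)^{-\beta/4}d\omega\le e^{-0.002\beta}(11M)^{d/2}.
$$
Since $M\ge2$, we have $\frac d2\log(11M)\le2.25\,n\log M\le0.00075\beta$. The tail is therefore at most $e^{-0.00125\beta}$, which is smaller than the lower bound in (13). So the real number $\int e^{-\Psi}d\xi$ is positive, and Lemma 5 gives $c\in G$. ∎

### Proof of Corollary 3

If $a$ is an interior point of $K$, choose $\epsilon>0$ with $a-\epsilon\mathbf 1\in K$, and write
$$
ta=t(a-\epsilon\mathbf 1)+t\epsilon\mathbf 1 .
$$
Theorem 2 applies for all large $t$, with $A=O(t)$ and $b=t\epsilon$. The second assertion follows from $G\subset K$. The last follows because the closed convex cone $K$ has nonempty interior, and so is the closure of its interior. ∎

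## 6. Sharpness and remaining questions

**Theorem 1 has the optimal order.** Let $\alpha(n)$ be the infimum of all $\alpha_0\ge0$ such that $P^{-\alpha}$ is completely monotone for every hyperbolic $P$ in $n$ variables and every $\alpha\ge\alpha_0$. For the Lorentz form, a positive exponent is admissible exactly when it is at least $(n-2)/2$ [SS, Theorem 1.9]. Hence
$$
\frac{n-2}2\le\alpha(n)\le1000n .
$$

**The power of $n$ in Theorem 2 is optimal, even for quadratic maps.** Let $\ell=n-2\ge2$, and use coordinates $(t,u,x)\in\mathbb R\times\mathbb R\times\mathbb R^\ell$. Take
$$
\phi_1=\begin{pmatrix}t&x^{\mathsf T}\\x&uI_\ell\end{pmatrix},\qquad\phi_2=(t).
$$
These define positive quadratic maps for the cone dual to $\Lambda=\{t>0,\ tu>|x|^2\}$, and
$$
P_1/P_2=u^{\ell-1}(u-x\cdot x/t).
$$
For complex $x$ and $\operatorname{Re}t>0$, completing the square gives $\operatorname{Re}(x\cdot x/t)\le|\operatorname{Re}x|^2/\operatorname{Re}t$. Thus $|P_1/P_2|$ at $\eta+i\xi$ is at least its value at $\eta$, and $a=(\ell,-\ell)\in K$.

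Suppose that $a+b\mathbf 1\in G$ with $b\ge0$, and put $\alpha=\ell+b$. Then
$$
L_{a+b\mathbf 1}=t^{-2b}u^{-\ell\alpha}\Big(1-\frac{|x|^2}{tu}\Big)^{-\alpha}.
$$
Tilt the representing measure at $(1,1,0)$ to obtain a probability measure. Let $Y$ and $Z$ be the random coordinates dual to $t$ and $x$. Differentiation gives
$$
\mathbb EY^2=2b(2b+1),\qquad\mathbb E\,Y|Z|^2=2\ell\alpha(2b+1),\qquad\mathbb E|Z|^4=4\ell(\ell+2)\alpha(\alpha+1).
$$
The Cauchy–Schwarz inequality forces $b>0$ and
$$
1+\frac1{2b}\le\Big(1+\frac2\ell\Big)\Big(1+\frac1\alpha\Big)\le1+\frac4\ell .
$$
So $b\ge(n-2)/8$ is necessary in an example with $A=n-2$. The factor $n$ in Theorem 2 and in Corollary 4(3) therefore cannot be replaced by $n^{1-\epsilon}$ for any $\epsilon>0$.

**What is not proved.** The theorems do not describe $G$ inside the boundary layer, where [GI] gives exact information in the homogeneous case. I do not know the best constant in Theorem 1, or whether the logarithmic factor in Theorem 2 is needed. For a single genuine quadratic map, the classical Wishart family gives a lower bound of order $\sqrt n$ for the threshold in Corollary 4(2). The optimal order for that subclass, between $\sqrt n$ and $n$, is not determined here.
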